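\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\PM}{{\mathbf{PM}}}
\newcommand{\UM}{{\mathbf{UM}}}
\newcommand{\ZFC}{{\mathsf{ZFC}}}
\newcommand{\CH}{{\mathsf{CH}}}
\newcommand{\GCH}{{\mathsf{GCH}}}
\newcommand{\MA}{{\mathsf{MA}}}
\newcommand{\Ax}{{\mathsf P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\xp}{{\mathbf X}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Prep}{{\mathbb A}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\gd}{{\mathfrak g}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\forces}{\Vdash}
\newcommand{\dom}{\operatorname{\mathsf{dom}}}
\newcommand{\cf}{\operatorname{\mathsf{cf}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\non}{\operatorname{\mathsf{non}}}
\newcommand{\cov}{\operatorname{\mathsf{cov}}}
\newcommand{\cof}{\operatorname{\mathsf{cof}}}

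\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Perfectly meager sets and Martin's axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be regular and uncountable and let $\cf(\lambda)>\kappa$. We
build a model of $\MA_{<\kappa}$, $\non(\M)=\kappa$ and
$\cov(\M)=\cc=\lambda$ in which every perfectly meager set is universally
meager. The conditions on $\kappa$ and $\lambda$ are necessary.
\end{abstract}
\maketitle

\section{Introduction}

A subset $A$ of a perfect Polish space $\xp$ is {\em perfectly meager} if its
trace on each perfect set is relatively meager. It is {\em universally meager}
if $f[A]$ is meager whenever $f$ is a Borel isomorphism of $\xp$ onto a perfect
Polish space. We write $\PM$ and $\UM$ for these two classes, so that
$\UM\subseteq\PM$, and $\M$ for the ideal of meager sets.

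Marczewski's problem \cite{Mar}, whether $\PM$ is closed under products, is
independent of $\ZFC$ by the following three results.

\begin{theorem}[Rec{\l}aw \cite{Rec}]
Under $\CH$, the class $\PM$ is not closed under products.
\end{theorem}

\begin{theorem}[Zakrzewski \cite{Zak}]\label{zak}
The class $\UM$ is closed under products.
\end{theorem}

\begin{theorem}[Bartoszy\'nski \cite{Bar}]
In the Miller model, $\PM=\UM$.
\end{theorem}

Bartoszy\'nski derives this equality from a reflection principle, his Axiom
$\Ax$, by which each nonmeager subset of $\omega^\omega$ is relatively
nonmeager in some Cantor set. Burke and Miller \cite{BM} obtained the same
principle by oracle-cc forcing. Elekes and P\'alfy \cite{EP} showed that in the
Miller model the failure of the Baire property also reflects to Cantor sets.

Both models satisfy $\non(\M)=\aleph_1$ and $\cc=\aleph_2$. In both, a
nonmeager set is reduced to a subset of size $\aleph_1$, which is then kept
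nonmeager. Martin's axiom for $\aleph_1$ dense sets leaves no room for such an
argument, and the full axiom $\MA$ gives a negative answer to Marczewski's
problem. We show that $\PM=\UM$ is nevertheless compatible with
$\MA_{<\kappa}$, Martin's axiom for fewer than $\kappa$ dense sets, for
arbitrarily large $\kappa$. Our models satisfy a simultaneous form of Axiom
$\Ax$. Call a set {\em everywhere nonmeager} in a space if its trace on each
nonempty open subset of that space is nonmeager there.

\begin{definition}
Axiom $\Ax(\mu)$: For every family of at most $\mu$ everywhere nonmeager
subsets of $\omega^\omega$ there is a Cantor set $K\subseteq\omega^\omega$ in
which all of them are everywhere nonmeager.
\end{definition}

The main result of the paper is the following.

\begin{theorem}\label{main}
Let $\kappa$ and $\lambda$ be uncountable cardinals with
$\kappa^{<\kappa}=\kappa$ and $\lambda^\kappa=\lambda$. There is a cofinality
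preserving forcing extension which satisfies
\begin{enumerate}
\item $\MA_{<\kappa}$,
\item $\non(\M)=\kappa$ and $\cov(\M)=\cc=\lambda$,
\item $\Ax(\kappa)$.
\end{enumerate}
In this extension $\PM=\UM$. Moreover, both $\PM$ and the class of sets with
the Baire property in the restricted sense are closed under products.
\end{theorem}

For example, $\MA_{\aleph_1}$ does not decide Marczewski's problem. The range
of cardinals in Theorem \ref{main} is exact, in two senses.

\begin{theorem}\label{range}
Assume $\GCH$. For infinite cardinals $\kappa,\lambda$ the following are
equivalent:
\begin{enumerate}
\item $\kappa$ is regular and uncountable, and $\cf(\lambda)>\kappa$.
\item Some cofinality preserving extension satisfies $\PM=\UM$,
$\add(\M)=\non(\M)=\kappa$ and $\cov(\M)=\cc=\lambda$.
\item Some cofinality preserving extension satisfies $\Ax(\non(\M))$,
$\non(\M)=\kappa$ and $\cc=\lambda$.
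\end{enumerate}
\end{theorem}

The number of sets in Theorem \ref{main}(3) is also optimal, because
$\Ax(\non(\M)^+)$ is false (Theorem \ref{groupwise}). We do not settle whether
the equality $\PM=\UM$ alone is consistent with $\bb<\non(\M)$, and in
particular with $\non(\M)$ being singular.

\section{In $\ZFC$}

This section reduces Theorems \ref{main} and \ref{range} to clauses (1)--(3) of
Theorem \ref{main}. For cardinal characteristics we refer to \cite{Bla}.

A set $A\subseteq\xp$ has the {\em Baire property in the restricted sense} if
it has the Baire property relative to each perfect set. It is {\em
Polish-universally Baire} if all its continuous preimages in Polish spaces have
the Baire property. The second property implies the first. It is preserved by
continuous preimages and intersections, and hence by products. By \cite{EP},
$A$ is Polish-universally Baire if and only if $g^{-1}[A]$ has the Baire
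property for each Borel isomorphism $g:{\mathbb R}\to\xp$. The consistency of
the equivalence of the two properties is also due to \cite{EP}. The next proof
follows the argument of \cite{Bar}.

\begin{theorem}\label{consequences}
Assume $\Ax(2)$. Then $\PM=\UM$, and every set with the Baire property in the
restricted sense is Polish-universally Baire. Hence both classes are closed
under products.
\end{theorem}

\begin{proof}
Let $g:{\mathbf Y}\to\xp$ be a Borel isomorphism of perfect Polish spaces and
let $A\subseteq\xp$. If $g^{-1}[A]$ is nonmeager, then it is everywhere
nonmeager in some nonempty open set $U$. If it lacks the Baire property, we can
choose $U$ so that the complement of $g^{-1}[A]$ is everywhere nonmeager in $U$
as well.

Take a dense $G_\delta$ subset of $U$ which is homeomorphic to $\omega^\omega$
and on which $g$ is continuous. By $\Ax(2)$ it contains a Cantor set $K$ in
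which the one or two sets in question are everywhere nonmeager. Now $g\rest K$
is a homeomorphism onto the perfect set $g[K]$. So in the first case $A$ is
nonmeager in $g[K]$, and in the second case $A$ lacks the Baire property in
$g[K]$. The assertion about products follows from Theorem \ref{zak} and the
remarks above.
\end{proof}

A family ${\mathcal G}\subseteq[\omega]^\omega$ is {\em groupwise dense} if it
is closed under infinite almost subsets and, for each partition of $\omega$
into finite intervals, it contains a union of infinitely many of them. The
least number of such families with empty intersection is denoted by $\gd$.
Groupwise dense families are nonmeager \cite{Bla}. Since they are closed under
finite changes, they are everywhere nonmeager in $[\omega]^\omega$. We use
Blass's inequality $\gd\le\cf(\cc)$ (see \cite{Bla}) and Shelah's inequality
$\gd\le\bb^+$ \cite{Sh887}.

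\begin{theorem}\label{groupwise}
If $\mu\ge\bb$ and $\Ax(\mu)$ holds, then $\mu<\gd$. Hence $\Ax(\bb^+)$ is
false, and $\Ax(\non(\M))$ implies $\bb=\non(\M)<\cf(\cc)$.
\end{theorem}

\begin{proof}
We work in $[\omega]^\omega$, which is homeomorphic to $\omega^\omega$. Suppose
that $\gd\le\mu$. Fix groupwise dense families ${\mathcal G}_\beta$,
$\beta<\gd$, with empty intersection, and an unbounded family ${\mathcal F}$ of
$\bb$ strictly increasing functions. For $f\in{\mathcal F}$ and $\beta<\gd$ put
$$a^f=\{m: a\cap[m,f(m)]\ne\emptyset\},\qquad
{\mathcal H}_{f,\beta}=\{a\in[\omega]^\omega: a^f\in{\mathcal G}_\beta\}.$$

Each ${\mathcal H}_{f,\beta}$ is groupwise dense. Closure under almost subsets
is clear. Given an interval partition, group its intervals into consecutive
blocks $J_k$ so that the last interval $I_k$ of $J_k$ lies above $f(m)$ for all
$m<\min J_k$. Then $(I_k)^f\subseteq J_k$. Some infinite union of blocks $J_k$
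is in ${\mathcal G}_\beta$, and the union of the corresponding $I_k$ is in
${\mathcal H}_{f,\beta}$.

By $\Ax(\mu)$ some compact set $K\subseteq[\omega]^\omega$ meets all the
families ${\mathcal H}_{f,\beta}$. By compactness there is $h\in\omega^\omega$
such that $a\cap[m,h(m)]\neq\emptyset$ for all $a\in K$ and all $m$. Choose
$f\in{\mathcal F}$ for which $y=\{m:h(m)\le f(m)\}$ is infinite. Then
$y\subseteq a^f$ for every $a\in K$. So $y$ belongs to every
${\mathcal G}_\beta$, a contradiction.

The remaining assertions follow from $\bb\le\non(\M)$ and the two inequalities
quoted above.
\end{proof}

The last result of this section is a version of the classical construction from
a Luzin set (see \cite{Rec,Paw}). Its hypothesis holds under $\MA$.

\begin{theorem}\label{luzin}
If $\cov(\M)=\cof(\M)$ and this cardinal has cofinality at most $\non(\M)$,
then $\PM$ is not closed under products.
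\end{theorem}

\begin{proof}
Let $Q$ be a countable dense subset of $2^\omega$. Let $N=Q^\omega$, where $Q$
carries the discrete topology, and let $\iota:N\to(2^\omega)^\omega$ be the
inclusion. Fix a base $\{B_\alpha:\alpha<\nu\}$ of the meager ideal of
$N\times N$, where $\nu=\cof(\M)$, and an increasing cofinal sequence
$\langle\nu_\xi:\xi<\cf(\nu)\rangle$ in $\nu$. Pick
$y_\xi\notin\bigcup_{\alpha<\nu_\xi}B_\alpha$. The set $Y$ of these points is
nonmeager, and it has fewer than $\non(\M)$ points in each meager set.

Put $f_0(u,v)=(\iota u,v)$ and $f_1(u,v)=(u,\iota v)$. Let
$P\subseteq(2^\omega)^\omega\times N$ be perfect. The boundary of the closed
set $f_0^{-1}[P]$ contains fewer than $\non(\M)$ points of $Y$, and their
images form a meager subset of $P$. The interior of $f_0^{-1}[P]$ is a
countable union of basic open sets. The image of a basic open set is meager in
its closure, and here that closure lies in $P$. Thus $f_0[Y]\in\PM$, and
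likewise $f_1[Y]\in\PM$. But $(f_0,f_1)$ maps $N\times N$ homeomorphically onto
a closed set, and it maps $Y$ into $f_0[Y]\times f_1[Y]$. So this product is
not in $\PM$.
\end{proof}

Theorem \ref{range} now follows from Theorem \ref{main}. Under $\GCH$, clause
(1) gives $\kappa^{<\kappa}=\kappa$ and $\lambda^\kappa=\lambda$. Since
$\MA_{<\kappa}$ implies $\add(\M)\ge\kappa$, we obtain (2) and (3). Conversely,
$\add(\M)$ and $\bb$ are regular and uncountable. So (2) implies (1) by
Theorems \ref{zak} and \ref{luzin}, and (3) implies (1) by Theorem
\ref{groupwise}.

\section{Forcing}

We now prove clauses (1)--(3) of Theorem \ref{main}. Fix $\kappa$ and $\lambda$
as there, so that $\kappa$ is regular and $\cf(\lambda)>\kappa$. A set is {\em
small} if it has size less than $\kappa$. Forcing notions are preorders, and
$q\le p$ means that $q$ is the stronger condition.

Here is the plan. The model has the form $\V[H][G]$. The filter $H$ assembles a
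finite support iteration $\PP$ of length $\lambda$ from small pieces, and $G$
is generic for $\PP$. Odd coordinates of $\PP$ take care of $\MA_{<\kappa}$,
even coordinates add Cantor sets, and each coordinate refers to at most
$\kappa$ earlier ones. Given names for $\kappa$ sets, we put them in an
elementary submodel $M$ of size $\kappa$ and use a Cantor set $K$ whose
coordinate refers to $M\cap\lambda$. Suppose that a small piece of $\PP$ names
a meager subset of $K$. Inside $M$ we find a sufficiently generic point of any
one of the given sets. We then enlarge the piece so that this point lies in $K$
and avoids the meager set (Lemmas \ref{amalgam} and \ref{final}).

Several ingredients are borrowed. Shelah \cite{Sh895} uses small approximations
to a ccc forcing to obtain models of $\MA_{<\kappa}$ with $\cc=\kappa^+$. A
preparatory forcing whose conditions consist of a model and an iteration
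appears in \cite{GKSW}, and iterations with restricted memory appear in
\cite{Sh592}. Lemma \ref{step} is of the kind used in the oracle-cc arguments
of \cite{Sh100,BM}.

We start with the forcing that adds a Cantor set. Let
$D\subseteq\omega^\omega$ be the set of eventually zero sequences. Let $Z$ be
an indexed family of elements of $\omega^\omega$ which includes $D$; members
with different indices count as different. For $F\subseteq Z$ write
$F\rest n=\{z\rest n:z\in F\}$. The forcing $\QQ(Z)$ consists of the pairs
$(n,F)$, where $n\in\omega$ and $F\subseteq Z$ is finite and nonempty, ordered
by
$$(m,F')\le(n,F)\iff m\ge n\ \&\ F'\supseteq F\ \&\ F'\rest n=F\rest n.$$
It is $\sigma$-centered. A generic filter determines a tree
$T\subseteq\omega^{<\omega}$ whose $n$th level is $F\rest n$ for any $(n,F)$ in
the filter. This tree is finitely branching, and it is perfect by genericity.
So its set of branches $[T]$ is a Cantor set.

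A set $U\subseteq T$ is {\em dense in $T$} if each node of $T$ has an extension
in $U$. A real {\em meets} $U$ if it has an initial segment in $U$.

\begin{lemma}\label{step}
Let $W$ be a transitive model of $\ZFC$ without the power set axiom. Let
$Z\in W$, let $x\in\omega^\omega$ be Cohen over $W$, and let $h$ be generic for
$\QQ(Z\cup\{x\})$, with tree $T$. Then
\begin{enumerate}
\item $g=h\cap\QQ(Z)$ is generic over $W$, and its tree is $T$,
\item if $x$ occurs in a condition of $h$, then $x\in[T]$ and $x$ meets every
dense subset of $T$ that belongs to $W[g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(m,F\cup\{x\})$ extends two conditions of $\QQ(Z)$, then so does
$(m,F\cup\{d\})$ for $d\in D$ with $d\rest m=x\rest m$. Thus the inclusion of
$\QQ(Z)$ preserves incompatibility.

In $W$, fix an open dense set $E\subseteq\QQ(Z)$ and a name $\dot U$ for a
dense subset of the generic tree. Consider a condition $(n,F\cup\{x\})$ with
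$F\subseteq Z$. Let $\Sigma$ be the set of all $\sigma\supseteq x\rest n$ for
which there is $(m,F')\in E$ such that
\begin{itemize}
\item $F\subseteq F'$ and $F'\rest n=(F\cup\{x\})\rest n$,
\item $\sigma\in F'\rest m$,
\item $(m,F')$ forces some initial segment of $\sigma$ into $\dot U$.
\end{itemize}
This definition uses only $x\rest n$, so $\Sigma\in W$.

We check that $\Sigma$ is dense above $x\rest n$. Given
$\tau\supseteq x\rest n$, pick $d\in D$ extending $\tau$. The condition
$(|\tau|,F\cup\{d\})$ forces $\tau$ into the tree. So it has an extension
$(m,F')\in E$ which forces $\rho\in\dot U$ for some $\rho\supseteq\tau$ with
$|\rho|\le m$. Some $\sigma\in F'\rest m$ extends $\rho$, and this $\sigma$ is
in $\Sigma$.

As $x$ is Cohen over $W$, some $x\rest m$ is in $\Sigma$, with a witness
$(m,F')$. Then $(m,F'\cup\{x\})$ extends both $(m,F')$ and $(n,F\cup\{x\})$.
Conditions without $x$ have extensions in $E$ anyway. So $E$ is predense in
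$\QQ(Z\cup\{x\})$, and (1) follows. If $x$ occurs in a condition of $h$, then
$x\in[T]$, and by genericity $h$ contains a condition $(m,F'\cup\{x\})$ of the
kind just found. Then $(m,F')\in g$, so $x$ meets the interpretation of
$\dot U$.
\end{proof}

We describe iterations syntactically, so that one name makes sense in many of
them. A {\em formula} is built from propositional variables $v_{i,\ell}$ by
negation and by small conjunctions and disjunctions. A {\em term} is an array
$\langle\varphi_{n,k}:n,k\in\omega\rangle$ of formulas. Its value under a truth
assignment is the real which sends $n$ to the least $k$ such that
$\varphi_{n,k}$ is true, or to $0$ if there is none. We regard the members of
$D$ as terms without variables.

Using $\lambda^\kappa=\lambda$, fix sets $\Gamma_j\in[j]^{\le\kappa}$ for
$j<\lambda$ such that each member of $[\lambda]^{\le\kappa}$ equals $\Gamma_j$
for some even $j$ and for some odd $j$. Call $B\subseteq\lambda$ {\em closed}
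if $\Gamma_j\subseteq B$ for all $j\in B$.

\begin{definition}
A {\em scheme} is a function $S$ with $\dom(S)\subseteq\lambda$ such that the
following hold for $j\in\dom(S)$.
\begin{enumerate}
\item If $j$ is even, $S(j)$ is a set of terms which includes $D$. The {\em
labels} at $j$ are the pairs $(n,F)$ with $n\in\omega$ and $F\subseteq S(j)$
finite and nonempty. The {\em iterand} at $j$ is $\QQ(S(j))$.
\item If $j$ is odd, $S(j)$ is an array
$\langle\psi_{\alpha,\beta}:\alpha,\beta<\gamma\rangle$ of formulas, where
$0<\gamma<\kappa$. The labels at $j$ are the elements of $\gamma$. The iterand
at $j$ is the least preorder on $\gamma$ containing the pairs $(\alpha,\beta)$
for which $\psi_{\alpha,\beta}$ is true.
\item Each variable in $S(j)$ has the form $v_{i,\ell}$, where
$i\in\Gamma_j\cap\dom(S)$ and $\ell$ is a label at $i$.
\end{enumerate}
The scheme is {\em small} if its domain and all its values are small. We write
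$S\sqsubseteq S'$ if $\dom(S)\subseteq\dom(S')$, $S(j)\subseteq S'(j)$ for even
$j\in\dom(S)$, and $S(j)=S'(j)$ for odd $j\in\dom(S)$.
\end{definition}

Since $\kappa^{<\kappa}=\kappa$, induction on $j$ shows that there are at most
$\kappa$ possible labels at $j$ and at most $\kappa$ possible small values
$S(j)$. If $B$ is closed, for instance if $B$ is an ordinal, then $S\rest B$ is
again a scheme. The {\em variables of $S$} are the $v_{i,\ell}$ with
$i\in\dom(S)$ and $\ell$ a label at $i$. For labels $\ell,\ell'$ at $j$, the
statement $\ell\le_j\ell'$ that $\ell$ extends $\ell'$ in the iterand is a
formula. This formula does not change when $S$ is enlarged.

Let $\PP(S)$ be the finite support iteration described by $S$. Its conditions
are the finite functions $p$ with $\dom(p)\subseteq\dom(S)$ such that $p(i)$ is
a label at $i$, and
$$q\le p\iff\dom(p)\subseteq\dom(q)\ \&\ \forall i\in\dom(p)\ \
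q\rest i\forces_{\PP(S\rest i)}q(i)\le_i p(i).$$
Here $v_{i,\ell}$ is read as ``$\{(i,\ell)\}\in\dot G$'', that is, ``$\ell$ is
in the generic filter added at $i$''. Thus ``$p\in\dot G$'' is the formula
$\bigwedge_{i\in\dom(p)}v_{i,p(i)}$. For even $j$ let $T_j$ be the tree added
at $j$.

The forcing relation for formulas is defined by a recursion that quantifies
only over conditions and subformulas. Hence this relation, and with it the
order of $\PP(S)$, is absolute between transitive models. The same is true when
some of the variables are given fixed truth values.

\begin{lemma}\label{factor}
Suppose that $S$ and $S\rest B$ are schemes. Then
$p\mapsto(p\rest B,p\rest(\lambda\setminus B))$ is an isomorphism of $\PP(S)$
onto a dense subset of $\PP(S\rest B)*\dot\PP'$, where $\dot\PP'$ names the
finite support iteration of the iterands at the coordinates outside $B$.
\end{lemma}

\begin{proof}
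We use induction on the least ordinal that includes $\dom(S)$. The range is
dense because the conditions of $\PP'$ belong to the ground model. In both
orders, $q\le p$ means that $\dom(p)\subseteq\dom(q)$ and that a requirement
holds at each $i\in\dom(p)$. In $\PP(S)$ it is that $q\rest i$ forces
$q(i)\le_ip(i)$.

In the two-step iteration, the requirement for $i\in B$ is that
$q\rest(B\cap i)$ forces this formula, whose variables then all belong to
$S\rest(B\cap i)$. For $i\notin B$ it is that $q\rest B$ forces that
$q\rest(i\setminus B)$ forces the formula. By absoluteness the inner statement
depends only on the generic filter below $i$, so here $q\rest B$ can be
replaced by $q\rest(B\cap i)$. In either case the two requirements agree by the
induction hypothesis for $S\rest i$.
\end{proof}

Fix a large regular $\chi$ and a well-ordering $<^*$ of ${\mathbf H}(\chi)$. A
{\em small model} is a small $L\prec({\mathbf H}(\chi),\in,<^*)$ which contains
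$\kappa$ and $\langle\Gamma_j:j<\lambda\rangle$ and satisfies
$L\cap\kappa\in\kappa$. Small elements of $L$ are subsets of $L$, and every
small subset of ${\mathbf H}(\chi)$ is included in a small model. A filter $g$
on a small forcing in $L$ is {\em $L$-generic} if it meets all dense sets that
belong to $L$. In that case $L[g]$ denotes the corresponding extension of the
transitive collapse of $L$. The collapse only renames conditions, labels and
formulas, and we suppress it.

\begin{definition}
An {\em approximation} is a pair $a=(S_a,L_a)\in\V$, where $L_a$ is a small
model and $S_a\in L_a$ is a small scheme. Put $\PP_a=\PP(S_a)$. A scheme $S$
{\em respects} $a$ if $S_a\sqsubseteq S$ and $\PP(S)$ forces that
$\dot G\cap\PP_a$ is an $L_a$-generic filter on $\PP_a$. We write $b\le a$ if
$L_a\subseteq L_b$ and $S_b$ respects $a$.
\end{definition}

An {\em $a$-formula} is a formula in the variables of $S_a$ which belongs to
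$L_a$, and {\em $a$-terms} are defined likewise. For $j\le\lambda$ put
$a\rest j=(S_a\rest j,L_a)$. This is an approximation because
$\dom(S_a)\subseteq L_a$. In the next two lemmas the scheme $S$ and the set
${\mathcal A}$ may belong to a forcing extension of $\V$.

\begin{lemma}\label{transfer}
Let $a$ be an approximation and let $S_a\sqsubseteq S$.
\begin{enumerate}
\item $S$ respects $a$ if and only if $\PP(S)$ forces every $a$-formula that
$\PP_a$ forces.
\item If $S$ respects $a$, then a condition $p\in\PP_a$ forces the same
$a$-formulas in $\PP_a$ as in $\PP(S)$. The order and the incompatibility
relation of $\PP_a$ are those inherited from $\PP(S)$.
\item If $S\rest\dom(S_a)=S_a$, then $S$ respects $a$.
\item If $S$ respects $a$, then $S\rest j$ respects $a\rest j$.
\end{enumerate}
In particular, $\le$ is a preorder on the approximations.
\end{lemma}

\begin{proof}
The statement that $\dot G\cap\PP_a$ is a filter on $\PP_a$ is an $a$-formula
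forced by $\PP_a$. So is the statement that it meets a given dense set from
$L_a$. This gives one direction of (1).

Suppose now that $S$ respects $a$, and let $G$ be generic for $\PP(S)$. By the
forcing theorem for $L_a$, an $a$-formula $\varphi$ is true exactly when some
member of $G\cap\PP_a$ forces it in $\PP_a$. So if $p$ forces $\varphi$ in
$\PP_a$, it does so in $\PP(S)$. If it does not, take $q\le p$ in $\PP_a$ which
forces $\neg\varphi$. Any $G$ containing $q$ contains $p$ and makes $\varphi$
false. This proves (1) and the first part of (2). By Lemma \ref{factor}, the
forcing over $\PP(S\rest i)$ in the definition of the order can be replaced by
forcing over $\PP(S)$, and similarly for $S_a$. So order and incompatibility
are expressed by the forcing of $a$-formulas, and (2) follows. Clauses (3) and
(4) follow from (1) and Lemma \ref{factor}.
\end{proof}

\begin{lemma}\label{union}
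Let ${\mathcal A}$ be a downward directed set of approximations, and let $S$ be
the coordinatewise union of the schemes $S_a$, $a\in{\mathcal A}$. Then $S$
respects every $a\in{\mathcal A}$.
\end{lemma}

\begin{proof}
We show by induction on $j\le\lambda$ that $S\rest j$ respects $a\rest j$ for
all $a\in{\mathcal A}$. The order of $\PP(S\rest j)$ is defined by forcing over
the $\PP(S\rest i)$ with $i<j$. So by the induction hypothesis and Lemma
\ref{transfer}(2), each $\PP_{b\rest j}$ with $b\in{\mathcal A}$ is a suborder
of $\PP(S\rest j)$. The latter is their directed union.

If $b\le a$, then $b\rest j\le a\rest j$. Hence incompatible conditions of
$\PP_{a\rest j}$ are incompatible in $\PP_{b\rest j}$, and the dense subsets of
$\PP_{a\rest j}$ that belong to $L_a$ are predense in $\PP_{b\rest j}$. Both
properties pass to the directed union. Thus the trace on $\PP_{a\rest j}$ of a
generic filter for $\PP(S\rest j)$ is upward closed and meets all these dense
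sets. It is directed as well: given two of its members, it meets the dense set
of conditions which extend both or are incompatible with one of them.
\end{proof}

The next lemma inserts a new point into a Cantor set while keeping everything
that an approximation has already decided.

\begin{lemma}\label{amalgam}
Let $a$ be an approximation and let $j\in\dom(S_a)$ be even. Suppose that
$B=\Gamma_j$ is closed and $S_a\rest B\in L_a$. Let $S$ be a small scheme with
$\dom(S)\subseteq B$ which respects $(S_a\rest B,L_a)$. Let $\dot x$ be a term
in the variables of $S$ such that
$$\forces_{\PP(S)}\dot x\text{ is Cohen over }L_a[\dot G\cap\PP(S_a\rest B)].$$
Let $S^*$ be the scheme which equals $S$ on $B$, equals $S_a(j)\cup\{\dot x\}$
at $j$, and equals $S_a$ elsewhere. Then
\begin{enumerate}
\item $S^*$ respects $a$,
\item if $p\in\PP(S^*)$ and $\dot x$ occurs in $p(j)$, then $p$ forces that
$\dot x$ meets every dense subset of $\dot T_j$ that belongs to
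$L_a[\dot G\cap\PP_a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $B$ and $B\cup\{j\}$ are closed. So by Lemma \ref{factor} a generic
filter $G$ for $\PP(S^*)$ is added in three steps. First comes $G_0$ for
$\PP(S)$, then $h$ for $\QQ(S_a(j)\cup\{\dot x\})$, and then $G_1$ for the
iteration $\PP'$ of the remaining iterands. Inside $L_a$ the forcing $\PP_a$
factors in the same way.

By assumption $g_0=G_0\cap\PP(S_a\rest B)$ is $L_a$-generic, and the value $x$
of $\dot x$ is Cohen over $L_a[g_0]$. By Lemma \ref{step}, $g=h\cap\QQ(S_a(j))$
is generic over $L_a[g_0]$. The remaining iterands are the same in $S^*$ as in
$S_a$, and they use only variables of $S_a$. By absoluteness, $\PP'$ is
therefore also the third factor of $\PP_a$ as computed in $L_a[g_0][g]$. The
filter $G_1$ is generic over $\V[G_0][h]$, hence over $L_a[g_0][g]$. Since
$G\cap\PP_a$ corresponds to $g_0*g*G_1$, we get (1).

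For (2), suppose that $p\in G$, and let $\dot U\in L_a[g_0][g]$ be a
$\PP'$-name for a dense subset of $T_j$. For $r\in\PP'$ the set
$\{\sigma:\exists r'\le r\ \ r'\forces\sigma\in\dot U\}$ is dense in $T_j$ and
belongs to $L_a[g_0][g]$. By Lemma \ref{step}, $x$ meets it. So the conditions
which force some initial segment of $x$ into $\dot U$ form a dense subset of
$\PP'$. This set belongs to $\V[G_0][h]$, so $G_1$ meets it.
\end{proof}

To keep the iteration ccc, we allow at odd coordinates only iterands that stay
ccc however the earlier part of the scheme grows.

\begin{definition}
An approximation $a$ is {\em admissible} if the following holds at each odd
$j\in\dom(S_a)$: whenever $b\le a\rest j$ is admissible and
$\dom(S_b)\subseteq j$, the forcing $\PP_b$ forces that the iterand given by
$S_a(j)$ is ccc. Let $\Prep$ be the set of admissible approximations, ordered
by $\le$.
\end{definition}

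This is a recursion on the least ordinal that includes $\dom(S_a)$. If $a$ is
admissible then so is $a\rest j$, and taking $b=a\rest j$ shows that $\PP_a$ is
a ccc iteration. Since $c\le a$ implies $c\rest j\le a\rest j$, we also have:
\begin{itemize}
\item[$(*)$] If $a\in\Prep$ and $c\le a$ is an approximation, then the
requirement for admissibility of $c$ holds at each odd $j\in\dom(S_a)$.
\end{itemize}
In particular, enlarging $L_a$ gives a stronger condition of $\Prep$.

\begin{lemma}\label{prep}
The forcing $\Prep$ is ${<}\kappa$-closed and $\kappa^+$-cc. For each even $j$
the set $\{a\in\Prep:j\in\dom(S_a)\}$ is dense.
\end{lemma}

\begin{proof}
Given a small decreasing sequence, take the union $S$ of its schemes, and a
small model which contains $S$ and includes all models of the sequence. This is
a lower bound by Lemma \ref{union}, and it is admissible by $(*)$.

Given $\kappa^+$ conditions, apply the $\Delta$-system lemma to the domains of
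their schemes. There are only $\kappa$ possible restrictions to the root. So
for two of the conditions, $a$ and $b$, the schemes agree on their common
domain. By Lemma \ref{transfer}(3) the scheme $S_a\cup S_b$ respects both $a$
and $b$. Together with a large enough small model it is a common extension,
admissible by $(*)$.

Finally, a missing even coordinate $j$ can be added with $S(j)=D$, again by
Lemma \ref{transfer}(3) and $(*)$.
\end{proof}

Let $H\subseteq\Prep$ be generic over $\V$. Let $S_H$ be the union of the
schemes $S_a$ for $a\in H$, and put $\PP=\PP(S_H)$. By Lemma \ref{union}, $S_H$
respects each $a\in H$. By Lemma \ref{prep}, $\V[H]$ has no new small sequences
of elements of $\V$, and each small subset of $H$ has a lower bound in $H$. So
every small array of formulas in the variables of $S_H$ belongs to $\V$. For
some $a\in H$ it belongs to $L_a$ and consists of $a$-formulas.

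The forcing $\PP$ is ccc in $\V[H]$. If $\kappa=\aleph_1$, this is because all
its iterands are $\sigma$-centered. If $\kappa>\aleph_1$, then any set of
$\aleph_1$ conditions belongs to $\V$ and lies in one of the ccc suborders
$\PP_a$. Thus $\Prep*\dot\PP$ preserves cofinalities. Moreover, every statement
of the forcing language of $\PP$ is forced to be equivalent to a formula,
namely a countable disjunction of formulas ``$p\in\dot G$''. In particular,
each name for an element of $\omega^\omega$ is forced to equal a term. Let
$G\subseteq\PP$ be generic over $\V[H]$.

\begin{lemma}\label{martin}
$\V[H][G]\models\MA_{<\kappa}\ \&\ \cov(\M)=\cc=\lambda$.
\end{lemma}

\begin{proof}
There are at most $\lambda^{<\kappa}=\lambda$ terms in the variables of $S_H$,
so $\cc\le\lambda$. Any fewer than $\lambda$ reals lie in $\V[H][G\rest B]$ for
some closed $B\in\V[H]$ of size less than $\lambda$. By Lemma \ref{factor}, the
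rest of the extension is a finite support iteration with infinitely many
nontrivial iterands. So it adds a Cohen real, and $\cov(\M)\ge\lambda$.

For $\MA_{<\kappa}$ we may assume that $\kappa>\aleph_1$. It is enough to treat
a ccc preorder on an ordinal $\gamma$, $0<\gamma<\kappa$, with a small family
of dense sets. Choose $\PP$-names for these objects such that the trivial
condition forces these properties. Represent the names by formulas, using
$\bar\psi=\langle\psi_{\alpha,\beta}:\alpha,\beta<\gamma\rangle$ for the order.
Take $a_0\in H$ such that they are $a_0$-formulas and $a_0$ forces that $\PP$
forces them to define a ccc preorder and dense subsets of it.

Given $a\le a_0$ in $\Prep$, pick an odd $j$ with $\Gamma_j=\dom(S_a)$. Let
$S_c$ extend $S_a$ by $S_c(j)=\bar\psi$, and let $L_c\supseteq L_a$ be a small
model containing $S_c$. Then $c\le a$. We claim that $c$ is admissible. By
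$(*)$ only the coordinate $j$ needs checking. Suppose that $b\le c\rest j$ is
admissible and that some $q\in\PP_b$ forces
$\langle\dot\alpha_\xi:\xi<\omega_1\rangle$ to be an antichain in the preorder
given by $\bar\psi$. Express each statement $\dot\alpha_\xi=\alpha$ by a
formula in the variables of $S_b$. Since $\omega_1<\kappa$, the assertion that
these formulas define an antichain of length $\omega_1$ is itself a formula.
After enlarging $L_b$ it is a $b$-formula. By Lemma \ref{transfer}(2), $b$
forces that $q$ forces it in $\PP$. This contradicts $b\le a_0$ and proves the
claim.

By genericity some such $c$ is in $H$. The filter added at its coordinate $j$
is generic over $\V[H][G\rest j]$, which contains the given dense sets.
\end{proof}

\begin{lemma}\label{final}
In $\V[H][G]$, let $X_\xi\subseteq\omega^\omega$ be everywhere nonmeager for
$\xi<\kappa$. There are a Cantor set $K\subseteq\omega^\omega$ and sets
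$Y_\xi\subseteq X_\xi$ of size at most $\kappa$ such that each $Y_\xi$ is
everywhere nonmeager in $K$.
\end{lemma}

\begin{proof}
Work in $\V$ with $\Prep*\dot\PP$-names $\dot X_\xi$, which we may assume every
condition forces to be everywhere nonmeager. For a large regular $\chi'$,
choose $M\prec{\mathbf H}(\chi')$ of size $\kappa$ which is closed under small
sequences and contains $\kappa$, $\langle\Gamma_j:j<\lambda\rangle$,
$({\mathbf H}(\chi),<^*)$, $\Prep$ and $\langle\dot X_\xi:\xi<\kappa\rangle$.
Then $\kappa\subseteq M$, so $B=M\cap\lambda$ is closed. Pick an even $j$ with
$\Gamma_j=B$. In the extension let $K=[T_j]$, and let $Y_\xi$ consist of those
members of $X_\xi$ which are values of terms from $M$. We show that these sets
are forced to be as required.

Suppose not. Then there are $\xi<\kappa$, $\sigma\in\omega^{<\omega}$,
$a\in\Prep$, $p\in\PP_a$ and names $\dot U_k$, $k\in\omega$, such that $(a,p)$
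forces:
\begin{itemize}
\item[$(\dagger)$] $\sigma\in\dot T_j$, each $\dot U_k$ is dense in $\dot T_j$,
and no member of $\dot Y_\xi\cap[\dot T_j]$ which extends $\sigma$ meets every
$\dot U_k$.
\end{itemize}
By strengthening $(a,p)$ and lengthening $\sigma$, we may assume that
\begin{itemize}
\item $p(j)=(n,F)$, and $(a,p\rest j)$ forces $\sigma\in F\rest n$,
\item the statements $\tau\in\dot U_k$ are given by an array of $a$-formulas
which belongs to $L_a$,
\item $S_a\rest B\in L_a$.
\end{itemize}

First we project $a$ to $M$. For $i\in B$ the set of possible small values at
$i$ belongs to $M$ and has size at most $\kappa$, so it is a subset of $M$.
Hence $S_a\rest B\in M$. The set $L'=L_a\cap M$ is closed under the definable
Skolem functions of $({\mathbf H}(\chi),\in,<^*)$, so it is a small model. Thus
$a'=(S_a\rest B,L')$ is an approximation, $a'\in M$, and $a\le a'$ by Lemma
\ref{transfer}(3). We do not need $a'$ to be admissible. All subsets of the
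small sets $\PP_{a'}$ and $\omega^{<\omega}\times\PP_{a'}$ belong to $M$.
Therefore a filter $g$ on $\PP_{a'}$ is $L'$-generic if and only if it is
$L_a$-generic, and then $L'[g]$ and $L_a[g]$ have the same subsets of
$\omega^{<\omega}$.

Next we find the new point. By Lemma \ref{martin}, $\add(\M)\ge\kappa$ holds in
the final extension. So if $a\in H$, then $X_\xi$ contains a real which extends
$\sigma$ and is Cohen over $L'[G\cap\PP_{a'}]$, since this model has size less
than $\kappa$. In $\V[H]$ we can choose a name for such a real and replace it
by a term. Hence there are $b\in\Prep$ with $b\le a'$ and a $b$-term $\dot x$
such that $(b,\emptyset)$ forces:
\begin{itemize}
\item[$(\ddagger)$] $\dot x\in\dot X_\xi$, $\sigma\subseteq\dot x$, and
$\dot x$ is Cohen over $L'[\dot G\cap\PP_{a'}]$.
\end{itemize}
All parameters of this assertion are in $M$. So we can take $b,\dot x\in M$,
and then $\dom(S_b)\subseteq B$.

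By the preceding paragraphs, $S_b$ respects $(S_a\rest B,L_a)$. If
$\dot E\in L'$ is a $\PP_{a'}$-name for a dense subset of $\omega^{<\omega}$,
then ``$\dot x$ meets $\dot E$'' is a $b$-formula. By $(\ddagger)$ and Lemma
\ref{transfer}(2), $\PP_b$ forces it. So $\PP_b$ forces that $\dot x$ is Cohen
over $L_a[\dot G\cap\PP_{a'}]$.

Now apply Lemma \ref{amalgam} to $a$, $j$, $S_b$ and $\dot x$. Let $S_c$ be the
resulting scheme, and let $L_c\supseteq L_a\cup L_b$ be a small model
containing it. Then $c\le a$ by Lemma \ref{amalgam}(1), and $c\le b$ by Lemma
\ref{transfer}(3). Since $\dom(S_c)=\dom(S_a)\cup\dom(S_b)$, it follows from
$(*)$ that $c\in\Prep$. Let $p'\in\PP_c$ be obtained from $p$ by changing
$p(j)$ to $(n,F\cup\{\dot x\})$. By Lemma \ref{amalgam}(2), $p'$ forces in
$\PP_c$ that $\dot x$ meets each $\dot U_k$ which is dense in $\dot T_j$. This
statement is a $c$-formula.

Finally, take generic filters $H\ni c$ and $G\ni p'$, and let $x$ be the value
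of $\dot x$. By $(\ddagger)$ we have $x\in Y_\xi$ and
$x\rest n=\sigma\in F\rest n$. Hence $p\in G$, and $(\dagger)$ holds. Also
$x\in[T_j]$, because $\dot x$ occurs in $p'(j)$. The tree computed from
$G\cap\PP_c$ is $T_j$ itself, since this filter has labels $(m,F')$ at $j$ with
arbitrarily large $m$. So by Lemma \ref{transfer}(2), $x$ meets every $U_k$.
This contradicts $(\dagger)$.
\end{proof}

Lemma \ref{final} gives $\Ax(\kappa)$ and $\non(\M)\le\kappa$ in $\V[H][G]$.
Lemma \ref{martin} gives $\MA_{<\kappa}$, hence $\non(\M)\ge\kappa$, and also
$\cov(\M)=\cc=\lambda$. Together with Theorem \ref{consequences}, this proves
Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Bar}
Tomek Bartoszy\'nski.
\newblock On perfectly meager sets.
\newblock {\em Proceedings of the American Mathematical Society},
130(4):1189--1195, 2002.

\bibitem{Bla}
Andreas Blass.
\newblock Combinatorial cardinal characteristics of the continuum.
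\newblock In M.~Foreman and A.~Kanamori, editors, {\em Handbook of Set Theory},
pages 395--489. Springer, 2010.

\bibitem{BM}
Maxim~R. Burke and Arnold~W. Miller.
\newblock Models in which every nonmeager set is nonmeager in a nowhere dense
{C}antor set.
\newblock {\em Canadian Journal of Mathematics}, 57:1139--1154, 2005.

\bibitem{EP}
M\'arton Elekes and M\'at\'e P\'alfy.
\newblock On various notions of universally {B}aire sets and reflection of
non-{B}aire property in {C}antor sets.
\newblock Preprint, arXiv:2610.36265, 2026.

\bibitem{GKSW}
Martin Goldstern, Jakob Kellner, Saharon Shelah, and Wolfgang Wohofsky.
\newblock Borel conjecture and dual {B}orel conjecture.
\newblock {\em Transactions of the American Mathematical Society},
366:245--307, 2014.

\bibitem{Mar}
Edward Marczewski~(Szpilrajn).
\newblock Probl\`eme 68.
\newblock {\em Fundamenta Mathematicae}, 25:579, 1935.

\bibitem{Paw}
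Janusz Pawlikowski.
\newblock Products of perfectly meager sets and {L}usin's function.
\newblock {\em Proceedings of the American Mathematical Society},
107(3):811--815, 1989.

\bibitem{Rec}
Ireneusz Rec{\l}aw.
\newblock Products of perfectly meagre sets.
\newblock {\em Proceedings of the American Mathematical Society},
112(4):1029--1031, 1991.

\bibitem{Sh100}
Saharon Shelah.
\newblock Independence results.
\newblock {\em Journal of Symbolic Logic}, 45:563--573, 1980.

\bibitem{Sh592}
Saharon Shelah.
\newblock Covering of the null ideal may have countable cofinality.
\newblock {\em Fundamenta Mathematicae}, 166:109--136, 2000.

\bibitem{Sh887}
Saharon Shelah.
\newblock Groupwise density cannot be much bigger than the unbounded number.
\newblock {\em Mathematical Logic Quarterly}, 54:340--344, 2008.
\newblock arXiv:math/0612353.

\bibitem{Sh895}
Saharon Shelah.
\newblock Large continuum, oracles.
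\newblock {\em Central European Journal of Mathematics}, 8:213--234, 2010.
\newblock arXiv:0707.1818.

\bibitem{Zak}
Piotr Zakrzewski.
\newblock Universally meager sets.
\newblock {\em Proceedings of the American Mathematical Society},
129(6):1793--1798, 2001.

\end{thebibliography}

\end{document}
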